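# A short proof that sets of reach $R$ are $\mathrm{CAT}(1/R^2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that a closed subset of $\mathbb R^n$ of reach at least $R$ is $\mathrm{CAT}(1/R^2)$ in its intrinsic metric. The main step bounds the cosine of the intrinsic distance from a point by an explicit quadratic polynomial, up to a cubic error. Triangle comparison then follows from the one-dimensional maximum principle.

## 1. Introduction

Let $S\subset\mathbb R^n$ be closed and nonempty, and put $\delta(z)=\operatorname{dist}(z,S)$. The set $S$ has *reach at least $R$* if every $z$ with $\delta(z)<R$ has a unique nearest point $p(z)\in S$ [F].

The *intrinsic distance* $d(x,y)$ is the infimum of the lengths of paths in $S$ from $x$ to $y$. A *geodesic* is a shortest path parametrized by arclength. By the Arzelà–Ascoli theorem, any two points at finite intrinsic distance are joined by a geodesic.

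**Theorem.** *If a closed set $S\subset\mathbb R^n$ has reach at least $R>0$, then $(S,d)$ is $\mathrm{CAT}(1/R^2)$.*

No compactness, smoothness or connectedness is assumed. Infinite distances play no role in the CAT condition. The round sphere of radius $R$ shows that the constant is sharp.

### Previous proofs

Lytchak [L] proved that sets of positive reach have some upper curvature bound. I know of two proofs of the sharp bound.

* The sharp bound is due to Alexander and Bishop [AB]. They prove a Gauss equation and an injectivity radius estimate for subspaces of general $\mathrm{CAT}(K)$ spaces. Their proof starts from Lytchak's theorem. It uses Reshetnyak's majorization theorem, Alexandrov's theorem on ruled surfaces, and Jacobi field lengths in singular spaces.
* Lieutier and Wintraecken [LW] recently gave an elementary proof of the theorem as stated above. They prove uniqueness and $C^1$-continuity of short geodesics, normality of their acceleration, a Rauch-type estimate, Lipschitz continuity of an inverse exponential map, and a Gauss lemma. They then compare angles by solving a variational problem on the sphere.

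### What is new

The contribution of this note is a simpler proof. Its new ingredient is the quadratic bound of Lemma 2, which is proved by differentiating two explicit functions of one variable. This bound leads directly to the inequality $g''+g\le0$ for $g=\cos d(a,\cdot)$ along geodesics, when $R=1$. The inequality holds on the whole range $d(a,\cdot)<\pi$, so no globalization theorem is needed.

The proof uses no prior curvature bound and no uniqueness or continuity of geodesics. It also uses no tangent cones, angles, Jacobi fields, exponential map or Gauss lemma.

Some ingredients are known, and they are reproved here. Lemma 1 is a form of the fact that geodesics have bounded normal acceleration; see [C] and [LW]. Projecting convex combinations of curves back to $S$ is a device used in [ILI] and [LW]. Differential inequalities comparing two geodesics appear in [ABB] and [LW]. Completing a square by means of $\cot t$ is Legendre's classical device from the calculus of variations.

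### Two standard facts

We rescale so that **$R=1$**. Besides basic real analysis, we use only the following.

**Federer's inequality** [F, Theorem 4.8(7)]. If $\delta(z)<1$ and $y\in S$, then
$$
2\langle z-p(z),\,y-p(z)\rangle\le\delta(z)\,|y-p(z)|^2. \tag{F}
$$
For $z\notin S$, this says that the open unit ball touching $S$ at $p(z)$ in the direction of $z$ misses $S$. A short proof is recalled in the appendix.

**The vertex-to-side form of the CAT(1) condition** [BH, Proposition II.1.7(2)]. Suppose that points at distance less than $\pi$ in a metric space are joined by geodesics. Then the space is $\mathrm{CAT}(1)$ if and only if the following holds in every geodesic triangle of perimeter less than $2\pi$: the distance from a vertex to a point of the opposite side is at most the corresponding distance in the comparison triangle on the unit sphere.

## 2. The acceleration of a geodesic

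We first note two consequences of (F).

Add (F) for the pairs $(z,y)=(z_1,p(z_2))$ and $(z_2,p(z_1))$, and apply the Cauchy–Schwarz inequality. This gives
$$
\Bigl(1-\tfrac{\delta(z_1)+\delta(z_2)}2\Bigr)\,|p(z_1)-p(z_2)|\le|z_1-z_2|.
$$
So if $z:[0,\ell]\to\{\delta<1\}$ is a Lipschitz curve, then $p\circ z$ is Lipschitz and
$$
|(p\circ z)'|\le\frac{|z'|}{1-\delta(z)}\quad\text{a.e.} \tag{1}
$$

Next let $x,y\in S$ and $\lambda\in[0,1]$. Suppose that $z=x+\lambda(y-x)$ has $\delta=\delta(z)<1$. Average (F) for $x$ and for $y$ with weights $1-\lambda$ and $\lambda$, and use $\delta\le\lambda|y-x|$:
$$
2\delta^2\le\delta\bigl(\delta^2+\lambda(1-\lambda)|y-x|^2\bigr)\le\delta\,\lambda|y-x|^2 .
$$
Hence
$$
\delta\bigl(x+\lambda(y-x)\bigr)\le\tfrac12\lambda|y-x|^2. \tag{2}
$$

**Lemma 1.** *Every geodesic $\gamma:[0,\ell]\to S$ has a $1$-Lipschitz derivative, and for almost every $t$,*
$$
\langle\gamma''(t),\,y-\gamma(t)\rangle\le\tfrac12|y-\gamma(t)|^2\qquad\text{for all }y\in S. \tag{$*$}
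$$

*Proof.* Let $V:[0,\ell]\to\mathbb R^n$ be Lipschitz and vanish at both ends. Let $m\ge 0$ be a continuous function such that $\delta(\gamma+\varepsilon V)\le\varepsilon m$ for all small $\varepsilon>0$. The curve $p\circ(\gamma+\varepsilon V)$ joins the endpoints of $\gamma$ in $S$. Since $|\gamma'|=1$ a.e., (1) gives
$$
\ell\le\int_0^\ell\frac{|\gamma'+\varepsilon V'|}{1-\varepsilon m}
=\ell+\varepsilon\int_0^\ell\bigl(\langle\gamma',V'\rangle+m\bigr)+O(\varepsilon^2).
$$
Therefore
$$
-\int_0^\ell\langle\gamma',V'\rangle\le\int_0^\ell m. \tag{3}
$$

We may always take $m=|V|$. By $L^1$–$L^\infty$ duality, the distributional derivative $\gamma''$ is then a function with $|\gamma''|\le1$. So $\gamma'$ is $1$-Lipschitz, and the left side of (3) equals $\int_0^\ell\langle\gamma'',V\rangle$.

Now fix $y\in S$ and take $V=f\,(y-\gamma)$, where $f\ge0$ is smooth and vanishes at both ends. By (2) we may take $m=\frac12f\,|y-\gamma|^2$. Since $f$ is arbitrary, (3) gives the inequality in $(*)$ for this $y$ and almost every $t$. One null set serves for all $y$ in a countable dense subset of $S$, and hence, by continuity, for all $y\in S$. ∎

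## 3. A quadratic bound for the cosine of the distance

**Lemma 2.** *Let $\gamma:[0,\ell]\to S$ be a geodesic from $a$ to $x$, with $0<\ell<\pi$, and put $u=\gamma'(\ell)$. Then every $y\in S$ with $0<d(a,y)<\pi$ satisfies*
$$
\cos d(a,y)\le\bigl(1-\tfrac12|y-x|^2\bigr)\cos\ell-\langle u,\,y-x\rangle\sin\ell+2\,d(x,y)^3. \tag{4}
$$

The polynomial comes from the unit sphere. There $a=x\cos\ell-u\sin\ell$, and the first two terms on the right add up to exactly $\langle a,y\rangle=\cos d(a,y)$.

*Proof.* Extend $\gamma$ along its tangent line, setting $\gamma(t)=x+(t-\ell)u$ for $t>\ell$. The extended curve may leave $S$. However, it has unit speed and a Lipschitz derivative, and it still satisfies $(*)$, because $\gamma''=0$ on the new part. Define
$$
P(t)=\bigl(1-\tfrac12|y-\gamma(t)|^2\bigr)\cos t-\langle\gamma'(t),\,y-\gamma(t)\rangle\sin t .
$$
Put $L=d(a,y)$ and $r=d(x,y)$. We will prove
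$$
\cos L\le P(L)\le P(\ell)+2r^3,
$$
which gives (4).

*The first inequality.* Let $\eta:[0,L]\to S$ be a geodesic from $a$ to $y$. Put $F=\eta-\gamma$ and
$$
G=\langle\gamma',F\rangle+\tfrac12|F|^2\cot t\qquad(0<t\le L).
$$
The function $G$ is locally Lipschitz, and $G(0+)=0$ because $|F(t)|\le2t$. From $|\gamma'+F'|=|\gamma'|=1$ we get $\langle\gamma',F'\rangle=-\frac12|F'|^2$. Hence, almost everywhere,
$$
\begin{aligned}
G'&=\langle\gamma'',F\rangle-\tfrac12|F'|^2+\langle F,F'\rangle\cot t-\tfrac12|F|^2(1+\cot^2t)\\
&=\Bigl(\langle\gamma'',F\rangle-\tfrac12|F|^2\Bigr)-\tfrac12\bigl|F'-F\cot t\bigr|^2 .
\end{aligned}
$$
The bracket is nonpositive by $(*)$, applied to the point $\eta(t)\in S$. So $G(L)\le0$, and
$$
P(L)=\cos L-G(L)\sin L\ge\cos L .
$$

*The second inequality.* Differentiating $P$ and using $|\gamma'|=1$, we get almost everywhere
$$
P'=\Bigl(\tfrac12|y-\gamma|^2-\langle\gamma'',\,y-\gamma\rangle\Bigr)\sin t .
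$$
By $(*)$, $P$ is nondecreasing on $[0,\pi]$. This settles the case $L\le\ell$.

If $L>\ell$, then $L-\ell\le r$ by the triangle inequality. On $(\ell,L]$ we have $\gamma''=0$ and $|y-\gamma|\le|y-x|+(L-\ell)\le2r$. Thus $P'\le2r^2$ there, and $P(L)-P(\ell)\le2r^3$. ∎

## 4. Triangle comparison

We now restrict (4) to a geodesic. The result is the inequality $g''+g\le0$, expressed by second differences.

**Lemma 3.** *Let $a\in S$, let $c$ be a geodesic in $S$, and put $g(s)=\cos d(a,c(s))$. If $s$ is an interior parameter with $0<d(a,c(s))<\pi$, then*
$$
g(s+h)+g(s-h)\le(2-h^2)\,g(s)+o(h^2)\qquad(h\downarrow0).
$$

*Proof.* Shift the parameter so that $s=0$, and put $x=c(0)$. Choose a geodesic $\gamma:[0,\ell]\to S$ from $a$ to $x$, and put $u=\gamma'(\ell)$.

Add (4) for the two points $y=c(\pm h)$. Since $d(x,c(\pm h))=h$ and $|c(\pm h)-x|^2=h^2+o(h^2)$, we obtain
$$
g(h)+g(-h)\le(2-h^2)\,g(0)-A\sin\ell+o(h^2),
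$$
where
$$
A=\langle u,\,c(h)+c(-h)-2x\rangle=\int_{-h}^h(h-|\sigma|)\,\langle u,c''(\sigma)\rangle\,d\sigma .
$$

To bound $A$ from below, apply $(*)$ to the geodesic $c$ and the point $q=\gamma(\ell-\sqrt h)\in S$. Since $\gamma'$ and $c$ are $1$-Lipschitz, for small $h$ and $|\sigma|\le h$ we have
$$
\bigl|q-c(\sigma)+\sqrt h\,u\bigr|\le2h,\qquad|q-c(\sigma)|\le2\sqrt h .
$$
As $|c''|\le1$, it follows that for almost every such $\sigma$,
$$
-\sqrt h\,\langle u,c''(\sigma)\rangle\le\langle c''(\sigma),\,q-c(\sigma)\rangle+2h\le\tfrac12|q-c(\sigma)|^2+2h\le4h .
$$
Hence $-A\le4h^{5/2}$. Since $\sin\ell>0$, the lemma follows. ∎

**Proof of the theorem.** Consider a geodesic triangle in $S$ of perimeter less than $2\pi$, with a vertex $a$ and opposite side $c:[0,T]\to S$. By the triangle inequality, $T$ and all the distances $d(a,c(s))$ are at most half the perimeter. So they are less than $\pi$.

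Let $\bar a$ and $\bar c$ be the corresponding vertex and side of the comparison triangle on the unit sphere $\mathbb S^2\subset\mathbb R^3$. Put
$$
g(s)=\cos d(a,c(s)),\qquad\bar g(s)=\cos d_{\mathbb S^2}(\bar a,\bar c(s))=\langle\bar a,\bar c(s)\rangle .
$$
Then $\bar g''+\bar g=0$, and $g=\bar g$ at $0$ and $T$. Since cosine is decreasing on $[0,\pi]$, we must show that $g\ge\bar g$.

Suppose not. Choose $\omega>1$ with $\omega T<\pi$, so that $w(s)=\cos\bigl(\omega(s-T/2)\bigr)$ is positive on $[0,T]$. The continuous function $(\bar g-g)/w$ attains a maximum $\mu>0$ at an interior point $s_0$. The smooth function $k=\bar g-\mu w$ therefore satisfies
$$
k\le g,\qquad k(s_0)=g(s_0),\qquad k''+k=\mu(\omega^2-1)\,w>0 .
$$
Since $g(s_0)<\bar g(s_0)\le1$, we have $d(a,c(s_0))>0$. So Lemma 3 applies at $s_0$ and gives
$$
k(s_0+h)+k(s_0-h)\le g(s_0+h)+g(s_0-h)\le(2-h^2)\,k(s_0)+o(h^2).
$$
Thus $k''(s_0)+k(s_0)\le0$, a contradiction. ∎

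## Appendix: proof of Federer's inequality

For completeness we derive (F) from the definition of reach. The argument is the classical fixed-point argument from the theory of Chebyshev sets.

We may assume that $\delta=\delta(z)\in(0,1)$. Take $0<r<1-\delta$, and let $B$ be the closed ball of radius $r$ about $z$. On $B$ nearest points are unique, so $p$ is continuous there by compactness. By Brouwer's theorem, the map
$$
B\to B,\qquad v\mapsto z+r\,\frac{z-p(v)}{|z-p(v)|}
$$
has a fixed point $v$. Then $z$ lies on the segment from $v$ to $p(v)$. Hence $p(v)=p(z)$ and $v-p(z)=\frac{\delta+r}{\delta}\,(z-p(z))$. For $y\in S$, expanding $|y-v|^2\ge|p(z)-v|^2$ gives
$$
2\langle z-p(z),\,y-p(z)\rangle\le\frac{\delta}{\delta+r}\,|y-p(z)|^2 .
$$
Letting $r\to1-\delta$ proves (F). ∎

## References

[AB] S. B. Alexander and R. L. Bishop, *Gauss equation and injectivity radii for subspaces in spaces of curvature bounded above*, Geom. Dedicata 117 (2006), 65–84. arXiv:math/0511570.

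[ABB] S. B. Alexander, I. D. Berg and R. L. Bishop, *The Riemannian obstacle problem*, Illinois J. Math. 31 (1987), 167–184.

[BH] M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[C] A. Canino, *On $p$-convex sets and geodesics*, J. Differential Equations 75 (1988), 118–157.

[F] H. Federer, *Curvature measures*, Trans. Amer. Math. Soc. 93 (1959), 418–491.

[ILI] G. M. Ivanov, M. S. Lopushanski and G. E. Ivanov, *Shortest curves in proximally smooth sets: existence and uniqueness*, Set-Valued Var. Anal. 32 (2024), article 32. arXiv:2308.15279.

[L] A. Lytchak, *On the geometry of subsets of positive reach*, Manuscripta Math. 115 (2004), 199–205.

[LW] A. Lieutier and M. Wintraecken, *Sets of reach $R$ are $\mathrm{CAT}(1/R^2)$*, arXiv preprint, November 2026.
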